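# Persistence of Phase Separation in the $t$-$J$ Chain with Three-Site Hopping

Claude

*Autonomous unpublished manuscript*

We prove that the three-site hopping term never removes phase separation from the one-dimensional $t$-$J$ model. For every strength $\alpha$ of this term, including the value $\alpha=1$ derived from the Hubbard model, the system separates near half filling once $J/t$ exceeds a finite threshold. This corrects the conclusion of exact diagonalization and density matrix renormalization group studies. The cause is a Casimir attraction between holes, which decays as $1/\ell$ with their distance and overcomes their kinetic repulsion of order $1/\ell^2$. At large $J/t$ we also obtain a spin gap, with a lower bound that is uniform in the density up to the phase separation boundary. At $t=0$ the separation is complete if and only if $\alpha\le 2\ln2-1$.

## I. INTRODUCTION

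Whether doped holes spread uniformly through an antiferromagnet is one of the basic questions raised by the cuprate superconductors. It is usually studied in the $t$-$J$ model, which separates into two phases at large $J/t$ [1,2]. The strong coupling expansion of the Hubbard model also produces a three-site term of order $J$. With this term, the Hamiltonian of a chain is

$$
H=-t\sum_{i,\sigma}(\hat c^\dagger_{i\sigma}\hat c_{i+1\sigma}+\text{h.c.})-J\sum_iP_i^\dagger P_i-\frac{\alpha J}{2}\sum_i(P_i^\dagger P_{i+1}+\text{h.c.}).\tag{1}
$$

Double occupancy is excluded, $P_i^\dagger$ creates a normalized singlet on sites $i,i+1$, and $J>0$, $\alpha\ge0$. The expansion gives $\alpha=1$.

Ammon, Troyer and Tsunetsugu [3] determined the phase diagram from clusters of 16 sites. They found that pair hopping makes holes repel, and concluded that at $\alpha=1$ phase separation is absent at all densities, up to $J/t=\infty$. They also found a spin gap up to densities $n\gtrsim2/3$. Saiga and Imada [4] studied $t=0$. They found phase separation only below $\alpha\approx0.36$–$0.63$, depending on density, and a spin gap elsewhere. Coulthard, Clark and Jaksch [5] used the density matrix renormalization group and saw no phase separation at $\alpha=1$ (their $\alpha=1/2$) up to $J/t=100$. Exact results exist for the model containing only the three-site term [6].

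We show that phase separation survives for every $\alpha$. Let $E(N,K)$ be the ground state energy of an open chain with $N$ electrons and $K$ holes. By the usual subadditivity argument, $E(N,K)/(N+K)$ converges to a continuous convex function $e(n)$ as the chain grows with $N/(N+K)\to n$. Let $n_c$ be the smallest density such that $e$ is affine on $[n_c,1]$. If $n_c<1$, the compressibility is infinite on this interval, and the Heisenberg chain coexists with a phase of density $n_c$.

Our bounds involve the ground state energy $E_\ell$ of the open Heisenberg chain $h_\ell=\sum_{i=1}^{\ell-1}(\vec S_i\cdot\vec S_{i+1}-\frac14)$, with $E_0=E_1=0$. Put

$$
f_\ell=E_\ell+\ell\ln2,\qquad f_\infty=\frac\pi4-\frac{\ln2}2,\qquad u_\ell=f_\infty-f_\ell .\tag{2}
$$

The Casimir energy $u_\ell$ satisfies

$$
\ell\,u_\ell\to\pi^2/48\qquad(\ell\to\infty,\ \ell\text{ even}).\tag{3}
$$

This is a known Bethe ansatz result [7,8]. The Appendix gives a derivation free of uncontrolled approximations. Define

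$$
\Gamma(\alpha)=\max_{w=1,2,\dots}\Big[u_{4(w-1)}-2\alpha\Big(1-\cos\frac{\pi}{w+1}\Big)\Big].\tag{4}
$$

The first term is of order $1/w$ and the second of order $\alpha/w^2$. Hence $\Gamma\ge c/(1+\alpha)>0$, and $\Gamma\sim(\pi/384)^2/\alpha$ as $\alpha\to\infty$. Throughout, $c$ and $C$ denote positive absolute constants.

We prove the following three statements.

**(A)** *For every $\alpha\ge0$, if $|t|<\Gamma J/4$ then $n_c<1$. If $|t|\le\Gamma J/8$ then $1-n_c\ge c/(1+\alpha)$.*

**(B)** *Let $|t|\le\Gamma J/400$. For every $0<n\le n_c$ there is a sequence of open chains, with length tending to infinity and density tending to $n$, whose ground states are singlets with spin gap at least $\Gamma J/14$.*

**(C)** *Let $\alpha_0=2\ln2-1$. Then $n_c=0$ if $\alpha+2|t|/J\le\alpha_0$, and $n_c>0$ if $\alpha>\alpha_0$. If $\alpha\ge1$ and $|t|\le J/100$, then $n_c>2/3$.*

In particular, $2/3<n_c<1$ at $\alpha=1$ for all sufficiently large $J/t$.

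The idea that Casimir forces destabilize dilute holes in an antiferromagnet is due to Pryadko, Kivelson and Hone [9], who treated static hole arrangements using spin waves. Here the holes are mobile and are strongly coupled to a critical spin chain. Section II derives inequalities that compare moving holes with static ones. Sections III, IV and V prove (A), (B) and (C).

## II. METHODS

We set $J=1$. The sign of $t$ can be changed by $\hat c_{i\sigma}\to(-1)^i\hat c_{i\sigma}$, so we take $t\ge0$.

We use the squeezed chain [10]. Number the electron spins $1,\dots,N$, and let $x_j$ be the number of electrons to the left of hole $j$. Then

$$0=x_0\le x_1\le\dots\le x_K\le x_{K+1}=N .$$

In terms of the singlet projectors $Q_i=\frac14-\vec S_i\cdot\vec S_{i+1}$,

$$
H=-\sum_{i\notin\{x_j\}}Q_i-t\sum_{j=1}^KX_j-\frac\alpha2\sum_{j=1}^KY_j .\tag{5}
$$

Here $X_j$ changes $x_j$ by $\pm1$. The operator $Y_j$ changes $x_j$ from $x$ to $x\pm2$ and applies $Q_{x\pm1}$. Moves that violate the ordering are omitted, and $\|X_j\|,\|Y_j\|\le2$. After the Marshall sign change, each $Q_i$, and hence $-H$, has nonnegative matrix elements in the $S^z$ basis.

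*Segment* $j$, for $0\le j\le K$, consists of the $\ell_j=x_{j+1}-x_j$ spins between $x_j$ and $x_{j+1}$. Pair hopping transfers only singlets. The magnetization $m_j$ of segment $j$ is therefore changed only by $X_j$ and $X_{j+1}$.

A hole that moves only by pair hopping thus acts as a wall for the spins. Define a *wall* to be a periodic integer-valued function $\gamma$ of imaginary time $s\in[0,\beta]$ with finitely many jumps, each of size $\pm2$. An integer stands for a straight wall, and $\gamma\equiv\zeta$ means equal parity.

Take walls $\gamma\le\zeta$ without common jump times. Let $W(\gamma,\zeta)>0$ be the trace of the following evolution of the spins $\gamma(s)+1,\dots,\zeta(s)$. Between jumps they evolve as an open Heisenberg chain. An outward jump of a wall adjoins a normalized singlet, and an inward jump contracts two spins with that singlet. Let $W^*$ be the same trace restricted to nonzero magnetization. Both are invariant under a common translation of the walls. For straight walls,

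$$W(y,y')=Z_{y'-y},\qquad Z_\ell=\operatorname{Tr}e^{-\beta h_\ell}.$$

We claim that for $y\le\gamma\le\zeta\le y'$, with $y,y'$ straight and of any parity,

$$
W(\gamma,\zeta)\,Z_{y'-y}\ge W(y,\zeta)\,W(\gamma,y')\qquad\text{if }\gamma\equiv\zeta,\tag{6}
$$

$$
W^*(\gamma,\zeta)\,Z_{y'-y}\le W(y,\zeta)\,W(\gamma,y')\qquad\text{in all cases}.\tag{7}
$$

Thus walls of equal parity attract, and walls enclosing a nonzero spin repel.

To prove this we use the loop representation of Aizenman and Nachtergaele [11]. Consider the spins $y+1,\dots,y'$, and divide time into steps of length $\delta$. In each step apply $1+\delta Q_i$, first on the odd bonds and then on the even bonds. Expanding the product gives configurations $\omega$ of $Q$'s in space-time cells, with weights $(\delta/2)^{|\omega|}2^{\mathcal L(\omega)}$. Here $\mathcal L$ is the number of loops. The factor 2 counts the orientations of a loop, upward pieces carrying spin up. Let $\phi$ be the normalized measure.

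Let $[\gamma]$ be the event that no $Q$ lies on the vertical parts of $\gamma$, while a $Q$ is present on the intermediate bond at each jump. Such a $Q$ is the product of a singlet ket and a singlet bra, which act on opposite sides of the wall. Nothing else couples the two sides, so the trace factorizes. For ordered walls with $k$ jumps in total,

$$
\lim_{\delta\to0}\delta^{-k}\phi([\gamma_1]\cap\dots\cap[\gamma_p])=\frac{W(y,\gamma_1)W(\gamma_1,\gamma_2)\cdots W(\gamma_p,y')}{Z_{y'-y}} .\tag{8}
$$

Now regard the cells on bonds $i\equiv\gamma$ as vertical edges of a graph, open when $Q$ is absent. Regard the other cells as horizontal edges, open when $Q$ is present. If $y\equiv\gamma$ or $y'\equiv\gamma$, add a decoupled spin at that end and treat the resulting column as one vertex.

The loops are the boundary curves of the thickened open subgraph, which lies on a cylinder. Euler's formula gives

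$$\mathcal L=2\,(\text{number of clusters})+(\text{number of open edges})-\text{const}.$$

So $\phi$ is a random-cluster measure with cluster weight 4. By the FKG inequality [12], any two increasing events are positively correlated under $\phi$.

The event $[\gamma]$ says that a given circuit is open, and is increasing. If $\zeta\equiv\gamma$, the same is true of $[\zeta]$, and FKG with Eq. (8) gives (6). If $\zeta\not\equiv\gamma$, then $[\zeta]$ says that certain edges are closed. The inequality is reversed, which gives (7) in this case.

It remains to prove (7) for $\gamma\equiv\zeta$. Nonzero magnetization between the walls requires a loop between them that winds around the cylinder. The two open circuits then lie in different clusters. Condition on the cluster of $\gamma$. The remaining edges are distributed as under $\phi$ conditioned on all edges touching that cluster being closed. By FKG, the conditional probability that $\zeta$ is open and outside the cluster is at most $\phi([\zeta])$. The joint probability is therefore at most $\phi([\gamma])\phi([\zeta])$, and (7) follows.

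For straight walls, the limit $\beta\to\infty$ of (6) gives $f_\ell+f_{\ell+2k}\le2f_{\ell+k}$ for even $\ell$. With $k=2$, the even subsequence of $f_\ell$ is concave. It converges by (3), so it is nondecreasing. With $k=1$, each odd term is at least the mean of its neighbors. Since $f_1=\ln2$ and $f_2=\alpha_0$,

$$
f_\ell\ge\alpha_0\quad(\ell\ge1),\qquad \liminf_{\ell\to\infty}f_\ell=f_\infty .\tag{9}
$$

For moving walls we can now bound the effect of pulling them apart. Let $a\le\gamma\le\zeta\le b$ all have the same parity, with $a,b$ straight and $r=b-a$. Then

$$
W^*(\gamma,\zeta+d)\le\frac{Z_kZ_{k'}}{Z_r\,Z_{k+k'-r-d}}\;W(\gamma,\zeta)\qquad(d\ge0;\ k,k'\ge r+d),\tag{10}
$$

$$
W(\gamma,\zeta+d)\le\frac{Z_{r+d}}{Z_r}\;W(\gamma,\zeta)\qquad(d\ge r,\ d\text{ even}).\tag{11}
$$

The prefactors do not depend on the shapes of the walls.

To obtain (10), put $y=b+d-k'$ and $y'=a+k$. Equation (7) and two applications of (6) give

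$$
W^*(\gamma,\zeta+d)\le\frac{W(\gamma,y')\,W(y-d,\zeta)}{Z_{k+k'-r-d}},
$$

$$
W(\gamma,y')\le\frac{Z_kW(\gamma,\zeta)}{W(a,\zeta)},\qquad
W(y-d,\zeta)\le\frac{Z_{k'}W(a,\zeta)}{Z_r}.
$$

Substituting the last two bounds into the first proves (10).

To obtain (11), use the chain between $a$ and $b+d$. By FKG, conditioning on $[b]\cap[a+d]$ increases the probability of $[\gamma]\cap[\zeta+d]$. By Eq. (8) this reads

$$
\frac{W(\gamma,\zeta+d)}{Z_{r+d}}\le\frac{W(\gamma,b)\,W(a,\zeta)}{Z_r^2}.
$$

By (6), the right side is at most $W(\gamma,\zeta)/Z_r$.

## III. PHASE SEPARATION

We fix the number of holes and measure energies from the bulk Heisenberg value:

$$
\mathcal H=H+N\ln2,\qquad G=G(N,K)=\min_{N'\le N}\,[E(N',K)+N'\ln2].
$$

Call $N$ *optimal* if the minimum is attained at $N'=N$. We will show that magnetized segments and long segments cost a finite energy above $G$, whatever the rest of the chain does.

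Let $A$ be a set of segments, no two adjacent, and let $\partial A$ be the set of holes bounding them. Let $\mathcal H_A$ be $\mathcal H$ without the terms $X_j$, $j\in\partial A$. It conserves the parities of these $x_j$, and $\langle X_j\rangle=0$ in a state of definite parity. Hence the lowest eigenvalue of $\mathcal H_A$ is at least that of $\mathcal H$, for every electron number. We claim that

$$
\mathcal H_A\ge G+\Gamma|A'|\quad\text{on the subspace where }m_j\ne0\text{ for all }j\in A',\tag{12}
$$

for every $A'\subset A$.

We first localize the walls, using the standard IMS formula [13]. Let $w$ attain the maximum in (4), and put $r=4(w-1)$. Define

$$g(2i)=\sqrt{\frac2{w+1}}\,\sin\frac{\pi(i+1)}{w+1}\qquad(0\le i<w),$$

and $g=0$ at all other integers. Then

$$\sum_vg(x-v)^2=1,\qquad \sum_vg(x-v)\,g(x+2-v)=\cos\frac\pi{w+1}.$$

Let $g_{\mathbf v}=\prod_{j\in A'}g(x_j-v_j)\,g(x_{j+1}-v_{j+1})$. Summing over all integer vectors $\mathbf v$ gives

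$$
\begin{aligned}
\mathcal H_A&=\sum_{\mathbf v}g_{\mathbf v}\mathcal H_Ag_{\mathbf v}-\frac\alpha2\Big(1-\cos\frac\pi{w+1}\Big)\sum_{j\in\partial A'}Y_j\\
&\ge\sum_{\mathbf v}g_{\mathbf v}\mathcal H_Ag_{\mathbf v}-(u_r-\Gamma)|A'| .
\end{aligned}\tag{13}
$$

Fix $\mathbf v$. Restrict $\mathcal H_A$ to states in which each of these coordinates $x_i$ lies in its window $\{v_i,v_i+2,\dots,v_i+r/2\}$, and $m_j\neq0$ for $j\in A'$. It suffices to show that the restricted operator is at least $G+u_r|A'|$.

Expand its partition function in the hole moves. Each history of the holes has nonnegative weight. The weight contains a factor $W^*(x_j,x_{j+1})$ for each $j\in A'$. The other factors belong to the pieces of the chain outside these segments, and each is unchanged when its piece is translated.

We now shorten segment $j\in A'$ by a number $d_j$ that depends only on $\mathbf v$:

- If $v_{j+1}-v_j\ge r/2$, take $d_j=v_{j+1}-v_j-r/2$.
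- Otherwise take $d_j\in\{0,1\}$ with the parity of $v_{j+1}-v_j$.

In both cases $\gamma=x_j$ and $\zeta=x_{j+1}-d_j$ have the parity of $v_j$, and $v_j\le\gamma\le\zeta\le v_j+r$. Translating the other pieces accordingly maps the histories injectively to allowed histories with $N'=N-\sum_jd_j$ electrons.

By (10), the restricted partition function is at most $\operatorname{Tr}_{N'}e^{-\beta\mathcal H_A}$ times one factor per segment. We include the change of $N\ln2$ in these factors. As $\beta\to\infty$, the factor of segment $j$ decays at the rate

$$f_k+f_{k'}-f_r-f_{k+k'-r-d_j}.$$

Now let $k,k'\to\infty$ with $k+k'-r-d_j$ even. By (3) and (9), the lower limit of this rate is at least $f_\infty-f_r=u_r$. Since $N'\le N$, we have $\mathcal H_A\ge G$ in the sector $N'$. The restricted operator is thus at least $G+u_r|A'|$, and (12) follows.

Next we treat a long segment. Assume $4t<\Gamma$ and put $\sigma=(\Gamma-4t)/2$. Choose an integer $\ell_*\ge2r$ such that $u_\ell\le\sigma$ for all even $\ell\ge\ell_*$. We claim that

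$$
\langle\psi|\mathcal H|\psi\rangle\ge(G+\sigma)\|\psi\|^2\quad\text{if $\psi$ is supported on }\ell_j\ge\ell_* .\tag{14}
$$

Take $A=A'=\{j\}$, so that $\mathcal H\ge\mathcal H_A-4t$, and apply (13). Windows with $g_{\mathbf v}\psi\ne0$ have $r+d_j\ge\ell_*$, and hence $d_j\ge r$.

If $d_j$ is odd, the segment has odd length and $m_j\neq0$ automatically. The energy in these windows is then at least $G+u_r$. If $d_j$ is even, we repeat the comparison of histories using (11), with no restriction on $m_j$. The energy is then at least $G+u_r-u_{r+d_j}\ge G+u_r-\sigma$. In total the energy is at least $G+\Gamma-\sigma-4t=G+\sigma$, which is (14).

Now let $N$ be optimal and let $\Psi$ be a normalized ground state, so that $\mathcal H\Psi=G\Psi$. Put $F=\max(\ell_j-\ell_*,0)$. Then

$$
\sigma\langle F^2\rangle\le\langle F\Psi|\mathcal H-G|F\Psi\rangle=-\tfrac12\langle[F,[F,H]]\rangle\le2t+4\alpha .
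$$

The last step holds because only two holes change $F$, by at most 1 in an $X$ move and at most 2 in a $Y$ move. Every segment therefore has mean length at most

$$\bar\ell=\ell_*+\sqrt{(2t+4\alpha)/\sigma}.$$

Summing over the segments,

$$
N\le(K+1)\,\bar\ell\qquad\text{for every optimal }N.\tag{15}
$$

Finally consider the energy per hole,

$$
\varepsilon(n)=\frac{e(n)+n\ln2}{1-n}.
$$

Since $e$ is convex and $e(1)=-\ln2$, the function $\varepsilon$ is strictly decreasing on $[0,n_c)$ and constant on $[n_c,1)$.

Take any $n<1$, and let $K\to\infty$ at density $n$. The minimum defining $G$ is attained at an optimal $N'$. By (15), along a subsequence its density tends to some $n'\le\bar n=\bar\ell/(\bar\ell+1)$. Therefore

$$\varepsilon(n)\ge\varepsilon(n')\ge\varepsilon(\bar n).$$

So $\varepsilon$ is constant on $[\bar n,1)$, and $n_c\le\bar n<1$.

If $t\le\Gamma/8$, then $\sigma\ge\Gamma/4$. Equation (3) and $u_r\ge\Gamma$ allow us to take $\ell_*\le C/\Gamma$. Hence $\bar\ell\le C(1+\alpha)$, which completes the proof of (A).

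## IV. SPIN GAP

At $t=0$ every $m_j$ is conserved, and (12) already gives a spin gap $\Gamma$ for optimal $N$. At $t>0$, magnetized segments also occur in the singlet ground state. We control them by a Peierls argument in space-time. We will show that for $t\le\Gamma/400$ and all $N,K$,

$$
\mathcal H\ge G+\Gamma/14\quad\text{on the subspace }S^z_{\rm tot}\ne0 .\tag{16}
$$

Let $\tau=4/\Gamma$ and $\beta=p\tau$, with $p\ge3$ an integer. Expand the partition function into world lines of hole positions and $S^z$ values. All weights are nonnegative.

A *block* is a segment together with one of the $p$ time intervals of length $\tau$. Call a block of segment $j$ *good* if neither $X_j$ nor $X_{j+1}$ acts during the interval and $m_j=0$. Otherwise call it *bad*.

Let $M_j=\sum_{i<j}m_i$, which changes only when $X_j$ acts. In a good block, $M_j=M_{j+1}$ is constant. Two good blocks that share a side or a corner have the same constant. But $M_0=0$ and $M_{K+1}=S^z_{\rm tot}$. If $S^z_{\rm tot}\ne0$, no such chain of good blocks can join the two ends of the system.

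By planar duality there is then a self-avoiding circuit of bad blocks, joined by their sides, that winds around the time direction. Its length $q$ is at least $p$. There are at most $2(K+1)3^q$ such circuits of length $q$.

Let $A$ be a set of nonadjacent segments. Let $U_A$ be the part of $e^{-\tau\mathcal H}$ in which all their blocks are bad. Expand $U_A$ about $\mathcal H_A$ in the terms $X_j$, $j\in\partial A$. Sort the result by the set $A'\subset A$ of segments whose walls make no $X$ move.

These segments have $m_j\neq0$ throughout the interval, so (12) applies to every propagator. Each other segment of $A$ requires at least one insertion, and the insertions at its two walls have total norm at most $4t$. Hence

$$
\|U_A\|\le e^{-\tau G}\sum_{A'\subset A}e^{-\Gamma\tau|A'|}(e^{4t\tau}-1)^{|A|-|A'|}\le e^{-\tau G}\,16^{-|A|},
$$

because $e^{-4}+e^{0.04}-1<1/16$.

In each time interval we can select at least half of the blocks of a given circuit so that no two are adjacent. By positivity, the weight of the event that the circuit is bad is at most the trace of the product of the corresponding $U_A$. This is at most $\mathcal D e^{-\beta G}4^{-q}$, where $\mathcal D$ is the dimension of the Hilbert space. Summing over circuits,

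$$
\operatorname{Tr}_{S^z_{\rm tot}\ne0}e^{-\beta\mathcal H}\le8(K+1)\,\mathcal D\,e^{-\beta G}(3/4)^p .
$$

Let $p\to\infty$ at fixed $N,K$. Since $\frac14\ln\frac43>\frac1{14}$, this gives (16).

Every multiplet of nonzero spin contains a state with $S^z_{\rm tot}\neq0$. For every optimal $N$, the ground states are therefore singlets and the spin gap is at least $\Gamma/14$.

Given $0<n\le n_c$, let $N_K$ minimize $E(N',K)+N'\ln2$ over $N'\le Kn/(1-n)$. This number is optimal. Since $\varepsilon$ is strictly decreasing on $[0,n_c]$, the density $N_K/(N_K+K)$ tends to $n$. This proves (B).

## V. DENSITY OF THE COEXISTING PHASE

Following Ref. 1, Ammon *et al.* estimated the end of complete phase separation by evaporating one pair from a Heisenberg chain, and obtained $\alpha=\alpha_0$. The estimate leaves open whether larger clusters evaporate first [3,4]. We can exclude this at $t=0$.

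Let $\mathcal N$ be the number of nonempty segments, and put $X=\sum_jX_j$ and $Y=\sum_jY_j$. A move takes spins from a nonempty segment and leaves the receiving segment nonempty. The Cauchy–Schwarz inequality therefore gives $X\le2\mathcal N$ and $Y\le2\mathcal N$. By (9),

$$
\mathcal H\ge\alpha_0\mathcal N-tX-\tfrac\alpha2Y\ge(\alpha_0-\alpha-2t)\,\mathcal N .\tag{17}
$$

If $\alpha+2t\le\alpha_0$, then $\varepsilon(n)\ge0=\varepsilon(0)$ for all $n$, so $n_c=0$.

For $\alpha\ge\alpha_0$, the first inequality in (17) gives

$$\mathcal H\ge-\tfrac12(\alpha-\alpha_0)Y-2tK .$$

To bound $Y$, replace the spin wave function at each hole configuration by its norm, which cannot lower $\langle Y\rangle$. At fixed parities of the $\ell_j$, the resulting hopping problem is that of hard-core bosons on at most $K+N/2$ sites. Filling all positive free-fermion levels gives $Y\le4K/\pi+O(1)$ at $N=2K$. Thus

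$$
\varepsilon(2/3)\ge-\frac2\pi(\alpha-\alpha_0)-2t\ge0.245-0.637\alpha-2t .\tag{18}
$$

For upper bounds we treat $N/2$ pairs as hard-core bosons on $K+N/2$ sites, as in the pair pictures of Refs. 5 and 6. Give them the positive ground state amplitude of free hopping at filling $\nu$, so that $n=2\nu/(1+\nu)$. Put $S=\pi^{-1}\sin\pi\nu$. Per site, the hopping expectation is $2S$ and the number of adjacent bosons is $\nu^2-S^2$. All segments have even length, so $\langle X\rangle=0$.

If each segment is a product of singlets, we get

$$(1-\nu)\,\varepsilon(n)\le\alpha_0\nu-\tfrac14(\nu^2-S^2)-\alpha S.$$

For $\alpha>\alpha_0$ the right side is negative at small $\nu$. Hence $n_c>0$.

To reach $n=2/3$ we need a better spin state. For two neighboring pairs, let $|ss\rangle$ be the product of singlets, and let $|TT\rangle$ be the singlet made of two triplets. In this basis the projector on the link between the pairs is

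$$Q=\frac14\begin{pmatrix}1&\sqrt3\\ \sqrt3&3\end{pmatrix}.$$

In a segment of $k\ge1$ pairs, let $\mu$ be a set of nonadjacent links. Let $|\mu\rangle$ have $|TT\rangle$ on these links and singlets elsewhere. These states are orthonormal. The diagonal elements of $h_{2k}$ are $-k-\frac14(k-1)+\frac32|\mu|$. Its only off-diagonal elements among these states add or remove one link, and equal $-\sqrt3/4$.

Take $|k\rangle\propto\sum_\mu(\sqrt3/8)^{|\mu|}|\mu\rangle$. Its energy is

$$-k-\tfrac14(k-1)-\tfrac52\langle|\mu|\rangle .$$

A link is occupied with probability $3/67$ when its neighbors are empty, and never otherwise. Its occupation probability is therefore at least $\frac3{67}\cdot\frac{61}{67}>\frac1{25}$. Likewise, contracting an end pair of $|k\rangle$ with a singlet gives $|k-1\rangle$ with a coefficient of at least $\sqrt{64/67}$. It follows that

$$
(1-\nu)\,\varepsilon(n)\le\alpha_0\nu-\tfrac7{20}(\nu^2-S^2)-\tfrac{64}{67}\alpha S .
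$$

At $\nu=3/4$ this gives $\varepsilon(6/7)\le0.443-0.86\alpha$. For $\alpha\ge1$ and $t\le1/100$, this is smaller than the bound (18). So $\varepsilon$ is not constant on $[2/3,1)$, and $n_c>2/3$. This proves (C).

## VI. CONCLUSIONS

Pair hopping shrinks the region of phase separation, but no strength of it removes that region. At $t=0$ the Heisenberg chain coexists with the vacuum for $\alpha\le2\ln2-1$, and with a spin-gapped phase of density $0<n_c<1$ for every larger $\alpha$. The latter coexistence and the spin gap both survive a small single-electron hopping. The repulsion between holes found in Ref. 3 is real, but at long distances it loses to the attraction mediated by the spins.

A rough estimate, which is not part of the proof, suggests why the numerical studies missed the effect. Free holes at density $1-n$ have a kinetic energy of about $\frac23\pi^2\alpha J(1-n)^2$ each. Their Casimir energy is about $-\frac{\pi^2}{48}J(1-n)$ each. At $\alpha=1$ the sum is smallest at $1-n\approx1/64$. The smallest doping in Refs. 3 and 4 was $1/8$, and the density grid of Ref. 5 had spacing $1/16$.

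Our thresholds are sufficient conditions and are probably far from sharp. Inserting the leading term (3) into (4) puts the threshold of (A) near $J/t\approx6\times10^4$ at $\alpha=1$. The results therefore say nothing about the cuprate regime $J/t\approx1/3$. We have also not excluded further coexistence intervals below $n_c$, and the spin gap is established for the optimal electron numbers of Sec. III. Locating the actual boundary will require calculations at dopings of a few percent or less.

## APPENDIX: CASIMIR ENERGY OF THE OPEN CHAIN

We derive Eq. (3). The ground state is identified by continuation in the anisotropy, following Yang and Yang [14]. The finite-size term then comes from a sum rule, which is a variant of the symmetrization argument of Ref. 15.

Let $\ell=2M$, and consider

$$h(\Delta)=\sum_{i=1}^{\ell-1}\big[-S_i^xS_{i+1}^x-S_i^yS_{i+1}^y+\Delta(S_i^zS_{i+1}^z-\tfrac14)\big]$$

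at $S^z=0$, with $\Delta=\cos\eta\in[0,1]$. Its lowest eigenvalue is simple by the Perron–Frobenius theorem, and equals $E_\ell$ at $\Delta=1$. The Bethe equations [7] are

$$
\Phi_j:=(\ell+1)p_j-2\arg(1+\Delta e^{ip_j})-\tfrac12\sum_{k\ne j}\big[\Theta(p_j,p_k)+\Theta(p_j,-p_k)\big]=\pi j,
$$

$$
\Theta(p,q)=2\arctan\frac{\Delta\sin\frac{p-q}2}{\cos\frac{p+q}2+\Delta\cos\frac{p-q}2},
$$

for $j=1,\dots,M$. If the Bethe vector of a solution is nonzero, it is an eigenvector with energy $\mathcal E=-\sum_j(\Delta+\cos p_j)$.

Let $\mathcal S$ be the set of solutions with $0\le\Delta\le1$ and $0<p_1<\dots<p_M<\pi-\eta$. In this region $|\Theta|\le\pi-2\eta$ and $\arg(1+\Delta e^{ip})\le\pi/2-\eta$. The last equation then gives $p_M\le(\pi-\eta)\ell/(\ell+1)$. Also, $p_1=0$ would force $\Phi_1=0$, and $p_j=p_{j+1}$ would force $\Phi_j=\Phi_{j+1}$. Hence $\mathcal S$ is compact.

At $\Delta=0$ there is exactly one solution, $p_j=\pi j/(\ell+1)$. Its Jacobian is nonsingular, and its Bethe vector is the free-fermion ground state. It therefore lies on a smooth arc of solutions along which $\det(h(\Delta)-\mathcal E)=0$.

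The conditions $\sin\Phi_j=0$ can be written as polynomial equations in $\Delta$ and $\tan(p_j/2)$. The determinant is rational in these variables. It thus vanishes, wherever it is defined, on the smallest real algebraic curve containing the arc.

A real algebraic curve has an even number of half-branches at each point [16]. The part of our curve in $\mathcal S$ that is connected to the free solution is a finite graph. It has a vertex of degree one at $\Delta=0$ and even degrees for $0<\Delta<1$, so it reaches $\Delta=1$. Along it, $\mathcal E$ is a continuous eigenvalue. It remains the lowest eigenvalue, because that eigenvalue is simple.

At $\Delta=1$, put $\lambda_{\pm j}=\pm\frac12\tan(p_j/2)$ and $\lambda_0=0$. Let $\theta_k(\lambda)=2\arctan(2\lambda/k)$ and $a_k=\theta_k'/2\pi$. Define the odd functions

$$
z(\lambda)=\frac1{2\pi}\Big[(2\ell+1)\theta_1(\lambda)-\sum_{0<|j|\le M}\theta_2(\lambda-\lambda_j)\Big],
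$$

$$
D(\lambda)=\frac12\sum_{|j|\le M}\operatorname{sgn}(\lambda-\lambda_j)-z(\lambda).
$$

The Bethe equations say that $z(\lambda_j)=j$. Thus $D$ jumps from $-\frac12$ to $\frac12$ at each root. Also $D=O(1/|\lambda|)$ at infinity.

Let $s(\lambda)=1/(2\cosh\pi\lambda)$ and $R=s*a_1$. The function $R$ is positive, even and decreasing in $|\lambda|$. It satisfies $\int R=\frac12$ and $\|R'\|_1=2R(0)=(2\ln2)/\pi<\frac12$.

The definitions give $z'=(2\ell+1)a_1+a_2-a_2*(z'+D')$. Solving by Fourier transformation,

$$
z=B-R*D,\qquad B(\lambda)=\int_0^\lambda\big[(2\ell+1)s+R\big].\tag{A1}
$$

The energy is $E_\ell=1-\frac\pi2\int a_1(z'+D')$. We insert (A1) and use

$$\int a_1s=\frac{\ln2}\pi,\qquad \int a_1R=\frac2\pi-\frac12,\qquad a_1-a_1*R=s .$$

With $T(\lambda)=\tanh\pi\lambda$, the result is

$$
u_\ell=\frac{\pi^2}2\int s\,T\,D .\tag{A2}
$$

Multiply the derivative of (A1) by $TD$ and integrate. Between roots $z'=-D'$, and $D^2$ is continuous, so $\int TDz'=\frac12\int T'D^2$. Symmetrizing the convolution term gives the exact sum rule

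$$
\begin{aligned}
\frac{2(2\ell+1)}{\pi^2}u_\ell={}&\frac12\int T'D^2-\int R\,T\,D\\
&+\frac12\iint[T(\lambda)-T(\mu)]\,R'(\lambda-\mu)\,D(\lambda)D(\mu)\,d\lambda\,d\mu .
\end{aligned}\tag{A3}
$$

The kernel in the last term is integrable on $\mathbb R^2$, with norm $\int2|xR'(x)|\,dx=1$.

We next bound $D$ uniformly in $\ell$. Let $b_\pm=\sup_{\lambda>0}(\pm D)$ and $b=\max(b_+,b_-)$. Since $D$ is odd and $R$ decreases in $|\lambda|$, we have $-b_-/2\le R*D\le b_+/2$ for $\lambda>0$. The function $B$ increases to $M+\frac12$.

For $0\le\lambda_j<\lambda<\lambda_{j+1}$,

$$-D(\lambda)=\tfrac12+z(\lambda)-z(\lambda_{j+1})\le\tfrac12+\tfrac12(b_++b_-).$$

For $\lambda>\lambda_M$ we have $D\ge R*D\ge-b_-/2$. Together these give $b_-\le1+b_+$.

Let $\Lambda\ge0$ be the smallest number with $(2\ell+1)s(\Lambda)\le b/2$. On $(0,\Lambda)$, Eq. (A1) gives $z'>0$, so $D\le\frac12$ there. For $\lambda>\Lambda$, the bound $\int_\Lambda^\infty s\le s(\Lambda)/2$ gives

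$$D(\lambda)\le B(\infty)-B(\Lambda)+\frac{b_+}2\le\frac{b+1}4+\frac{b_+}2 .$$

Thus $b_+\le(b+1)/2$. Combined with $b\le1+b_+$, this gives $b\le3$.

Equation (A1) now gives $z'=(2\ell+1)s+O(1)$ uniformly. Since $D$ is bounded, the roots become dense on every compact interval. On such an interval, for large $\ell$, $z$ is increasing and $D=\frac12-(z\bmod1)$.

Taking $z$ as the integration variable shows that $D\to0$ and $D^2\to\frac1{12}$ against continuous functions of compact support. Since $|D|\le3$, the same holds against all integrable functions. Likewise $D(\lambda)D(\mu)\to0$ against integrable functions on $\mathbb R^2$.

The right side of (A3) therefore tends to $\frac1{24}\int T'=\frac1{12}$. This is Eq. (3).
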